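\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\HH}{\mathcal H}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\interior}{int}

\title[Splitting the stable space of equivariant $h$-cobordisms]{A short proof that the stable space of equivariant $h$-cobordisms splits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
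We give a short proof of the theorem of Goodwillie, Igusa, Malkiewich and Merling that the stable space of equivariant smooth $h$-cobordisms is naturally a product of nonequivariant stable $h$-cobordism spaces. We leave the strata uncompactified, and we use one stabilizing coordinate to multiply cobordisms. The geometry then comes down to general position and the flow of a vector field. Isovariant $h$-cobordisms, equivariant torsion and blowups are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whitehead torsion classifies the $h$-cobordisms on a compact smooth manifold $M$ of dimension at least $5$. Bundles of $h$-cobordisms are classified by a space $\HH(M)$, and multiplying $M$ by discs of increasing dimension produces a stable space $\HH^\infty(M)$ that can be computed by the algebraic $K$-theory of spaces \cite{WJR}. The stable space depends only on the homotopy type of $M$, and it extends to a functor $\tH^\infty$ on all spaces.

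For a finite group $G$, Goodwillie, Igusa, Malkiewich and Merling construct equivariant versions of these functors in \cite{GIMM1}. These are the space $\HH_G(M)$ of equivariant $h$-cobordisms, its stabilization $\HH_G^{\mc U}(M)$ by the discs of a complete universe $\mc U$, and an extension $\tH_G^{\mc U}$ of the latter to $G$-spaces. In \cite[Theorems 1.1 and 1.2]{GIMM2} they establish the following analogues of tom Dieck's splitting \cite{tD}. The purpose of this paper is to give a simpler proof of both. Write $WH=NH/H$ for the Weyl group of $H\le G$.

\begin{thm}[Section \ref{sec:stable}]\label{main}
For every finite group $G$ and every compact smooth $G$-manifold $M$, possibly with corners, there is an equivalence
\[ \HH_G^{\mc U}(M)\simeq \prod_{(H)\le G}\tH^\infty(M^H_{hWH}), \]
with one factor for each conjugacy class of subgroups. It is natural for equivariant embeddings.
\end{thm}

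\begin{thm}[Section \ref{sec:natural}]\label{mainspaces}
The equivalence extends to a natural equivalence of functors of a $G$-space $X$,
\[ \tH_G^{\mc U}(X)\simeq \prod_{(H)\le G}\tH^\infty(X^H_{hWH}). \]
\end{thm}

Malkiewich and Merling \cite{MM} express the right-hand side in terms of equivariant $A$-theory. As explained in \cite{GIMM2}, the splitting therefore yields the equivariant stable parametrized $h$-cobordism theorem.

We keep the outline of \cite{GIMM2}, which is to remove one closed stratum $P$ at a time, using the fact that stabilization is a section of restriction to $P$. For individual cobordisms, induction over strata goes back to Browder--Quinn \cite{BQ} and Rothenberg \cite{Rot}; see also Araki--Kawakubo \cite{AK} and L\"uck \cite{Luck}. Three changes make the argument short.

\emph{The strata are not compactified.} Compactly supported $h$-cobordisms are functorial for injective immersions, and the map from the disjoint union of the strata of $M$ to $M$ is such an immersion. It induces the splitting map, which involves no choices and is automatically natural. This replaces the compactified strata and the category of manifolds equipped with them in \cite[\S 2]{GIMM2}.

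\emph{Only the product cobordism on $P$ has to be considered.} Cobordisms on a manifold $Q\times\R$ can be multiplied by placing them side by side. Those on a single stratum are invertible, by the classical $s$-cobordism theorem. So any cobordism can be multiplied by one that comes from $P$ to make its restriction to $P$ trivial. In \cite{GIMM2} the fibers over nontrivial cobordisms are identified directly. That is the purpose of the equivariant and isovariant torsion, the cobordisms with a nontrivial side, and the blowup calculation in \cite[\S\S 5--7]{GIMM2}.

\emph{A product structure on $P$ is spread to a neighborhood by a flow.} This takes the place of a parametrized tubular neighborhood theorem with corners. Since we stabilize first, general position shows that what is left over is again an equivariant $h$-cobordism. Hence the isovariant theory of \cite[\S\S 3--4]{GIMM2} is not needed. In particular we bypass, and do not reprove, the unstable isovariant splitting \cite[Theorem 1.5]{GIMM2} that is the intermediate step there.

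The individual tools are familiar. Side-by-side multiplication and compact supports are standard in concordance theory, for which see the survey \cite{Hat}. Product structures are obtained from flows in \cite[\S 3]{Mil65}, and codimension three general position is used for the same purpose as here in \cite[Theorem 4.51]{Luck}. The passage from strata to homotopy orbits is that of \cite[Corollary 4.7]{MM}. From \cite{GIMM1} we take the construction of the functors in the statements, as recalled in Section \ref{sec:compact}. No result of \cite{GIMM2} is assumed.

\subsection{Overview}
In Section \ref{sec:prelim} we recall the $h$-cobordism functor, extend it to noncompact manifolds, and define the splitting map. Section \ref{sec:stratum} contains the geometry, which leads to an exact sequence for a closed stratum. In Section \ref{sec:splitting} we carry out the induction, stabilize, and pass to $G$-spaces.

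\section{Preliminaries on equivariant $h$-cobordisms}\label{sec:prelim}

A \emph{$G$-manifold} is a smooth manifold with corners and a $G$-action, locally modeled on $(G\times_H V)\times[0,\infty)^k$ for subgroups $H$ and $H$-representations $V$. It need not be compact, and its components may have different dimensions. A \emph{domain} in a $G$-manifold is a compact invariant submanifold of codimension zero. For a $G$-space $O$ we write $O_H$ for the set of points with stabilizer exactly $H$, and $O_{(H)}=G\times_{NH}O_H$ for the set of points with stabilizer conjugate to $H$. We put $I=[0,1]$, and $\rho$ is the real regular representation.

Simplicial categories are regarded as $\infty$-categories. Functors, natural transformations, colimits and Kan extensions are meant in that sense \cite{Lurie}. The notation $[B,X]$ means free homotopy classes.

\subsection{Compact $G$-manifolds}\label{sec:compact}

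A \emph{cobordism} on a compact $G$-manifold $K$ is a compact $G$-manifold $W$ whose boundary is made up of a bottom $K$, a top disjoint from the bottom, and sides $\partial K\times I$. It comes with a germ of an equivariant identification with $K\times I$ along $K\times 0\cup\partial K\times I$, which isomorphisms must respect. It is an \emph{$h$-cobordism} if the inclusions of the bottom and the top are $G$-homotopy equivalences.

Let $\mc M_G$ be the simplicial category of compact $G$-manifolds in which a $p$-simplex of morphisms is a smooth $\Delta^p$-family of equivariant embeddings. We recall the following from \cite{GIMM1}.

\begin{enumerate}
\item[(H1)] The space $\HH_G(K)$ is the classifying space for $h$-cobordisms on $K$. For a compact manifold $B$ with trivial action, $[B,\HH_G(K)]$ is the set of isomorphism classes of smooth bundles over $B$ of $h$-cobordisms on $K$ \cite[\S 4]{GIMM1}.
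\item[(H2)] These spaces form a functor on $\mc M_G$. The map induced by an embedding is called stabilization. In codimension zero it extends a cobordism by the product cobordism \cite[Theorem 6.18]{GIMM1}.
\item[(H3)] Taking $H$-fixed points of cobordisms is a natural transformation $\HH_G(K)\to\HH_{WH}(K^H)$. On free $G$-manifolds, taking orbits is a natural transformation $\HH_G(K)\to\HH(K/G)$ \cite[Corollary 6.22]{GIMM1}.
\item[(H4)] The functor $\HH_G^{\mc U}(K)=\colim_{V\subset\mc U}\HH_G(K\times D(V))$ is the restriction of a functor $\tH_G^{\mc U}$ on $G$-CW complexes. The latter is left Kan extended from finite complexes, so it preserves filtered colimits \cite[Theorem 7.14, Corollary 7.18]{GIMM1}.
\end{enumerate}
For the trivial group these functors are $\HH$, $\HH^\infty$ and $\tH^\infty$. We need two elementary observations, which are also made in \cite[\S 4]{GIMM2}.

\begin{lem}\label{elementary}\leavevmode
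\begin{enumerate}
\item[(a)] Disjoint union is a natural equivalence $\HH_G(K)\times\HH_G(K')\to\HH_G(K\amalg K')$. It is associative and unital up to homotopy.
\item[(b)] If $K=K_{(H)}$, then the maps $\HH_G(K)\to\HH_{WH}(K^H)\to\HH(K^H/WH)$ are equivalences.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The functor in (H2) is defined by straightening a left fibration \cite[\S 6]{GIMM1}. A morphism in its base is an embedding with tubular neighborhood data, and a morphism above it identifies one cobordism with the stabilization of another. Stabilization commutes with disjoint union. Thus disjoint union is an associative and unital pairing of this left fibration with itself, and it straightens to a natural transformation. This is an equivalence because a bundle of $h$-cobordisms on $K\amalg K'$ is uniquely a disjoint union.

(b) Let $W$ be an $h$-cobordism on $K$. Every component of $W$ meets the bottom collar. Some conjugate of $H$ therefore fixes an open subset of that component, and hence all of it. Larger subgroups have no fixed points in $W$, since they have none in $K$. So $W=G\times_{NH}W^H$, and $W^H$ is a principal $WH$-covering of an $h$-cobordism on $K^H/WH$. Conversely, the covering $K^H\to K^H/WH$ extends over any $h$-cobordism, uniquely up to unique isomorphism. These constructions are mutually inverse, also for bundles of cobordisms.
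\end{proof}

\subsection{Noncompact $G$-manifolds}\label{sec:noncompact}

Let $u\colon\mc M_G\to\mc D$ be a functor, and let $F$ be a functor from $\mc M_G$ to spaces. The left Kan extension $u_!F$ takes $X$ to the colimit of $F$ weighted by the presheaf $\mc D(u(-),X)$. Weighted colimits preserve colimits of weights, and a representable weight gives evaluation. Hence, for a sequence $K_1\to K_2\to\cdots$ with compatible maps $uK_i\to X$,
\begin{equation}\label{kan}
\colim_i\mc M_G(-,K_i)\xrightarrow{\ \simeq\ }\mc D(u(-),X)
\quad\text{implies}\quad
\colim_i F(K_i)\xrightarrow{\ \simeq\ }u_!F(X).
\end{equation}

Let $\mc O_G$ be the simplicial category of all $G$-manifolds and smooth families of equivariant \emph{injective immersions}. It contains $\mc M_G$ as a full subcategory, and we extend $\HH_G$ to $\mc O_G$ by left Kan extension.

Every $G$-manifold $O$ has an \emph{exhaustion}, meaning an increasing sequence of domains $K_i$ such that each compact set lies in one of them. For example, take generic sublevel sets of a proper invariant function $O\to[0,\infty)$. Since $\Delta^p\times K$ is compact when $K$ is, $\mc O_G(K,O)$ is the union of the simplicial sets $\mc M_G(K,K_i)$. By \eqref{kan},
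\begin{equation}\label{supports}
\HH_G(O)\simeq\colim_i\HH_G(K_i).
\end{equation}

More generally, a functor on $\mc O_G$ is left Kan extended from $\mc M_G$ exactly when it takes exhaustions to colimits. A natural transformation or equivalence between two such functors therefore extends from $\mc M_G$ to $\mc O_G$. The same holds for functors of free manifolds or of pairs of manifolds. Fixed points, free quotients and disjoint unions preserve exhaustions, so (H3) and Lemma \ref{elementary} hold for noncompact manifolds.

An inclusion that is invertible up to isotopy is an equivalence in $\mc O_G$. One example is $O\times D(V)\subset O\times V$. Another is $\interior M\subset M$ for compact $M$, as one sees by flowing along an invariant inward vector field. The functors $\colim_m\HH(Z\times D^m)$ and $\tH^\infty(Z)$ of a manifold $Z$ take exhaustions to colimits and agree on compact manifolds. Thus for all manifolds $Z$ there is a natural equivalence
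\begin{equation}\label{nonequivariant}
\colim_m\HH(Z\times\R^m)\simeq\tH^\infty(Z).
\end{equation}

\subsection{Strata and the splitting map}

For a $G$-manifold $O$, form the abstract disjoint union of its strata,
\[ \Str(O)=\coprod_{(H)\le G}O_{(H)}. \]
Injective equivariant maps preserve stabilizers, so $\Str$ is a simplicial functor from $\mc O_G$ to itself. The bijective immersion $\Str(O)\to O$ is a natural transformation.

\begin{defn}\label{sigma}
The \emph{splitting map} is the natural transformation
\[ \sigma_O\colon\prod_{(H)\le G}\HH(O_H/WH)\simeq\HH_G(\Str(O))\longrightarrow\HH_G(O) \]
of functors on $\mc O_G$, where the equivalence is that of Lemma \ref{elementary}.
\end{defn}

\section{Removing a closed stratum}\label{sec:stratum}

We will show that $\sigma_O$ is an equivalence for the following manifolds.

\begin{defn}
A $G$-manifold $O=Q\times\R$, with trivial action on $\R$, is \emph{admissible} if it has no boundary and, for every $H\le G$,
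\begin{itemize}
\item each component of $O^H$ has dimension at least $5$, and
\item each component of $O^H$ has codimension at least $3$ in $O^J$ for every proper subgroup $J$ of $H$.
\end{itemize}
\end{defn}

Throughout this section $O$ is admissible, and domains are taken to have no corners.

\subsection{Families and their products}\label{sec:families}

Let $B$ be a compact manifold with trivial action. A \emph{family on $O$ over $B$} is a bundle $E\to B$ obtained from a bundle of $h$-cobordisms on a domain $K\subset O$ by extending it by the product to all of $O$. It has product coordinates
\[ c\colon B\times\big(O\times[0,\epsilon)\ \cup\ (O\setminus K)\times I\big)\longrightarrow E. \]
An isomorphism of families is an equivariant diffeomorphism over $B$ that respects $c$ after we decrease $\epsilon$ and enlarge $K$. A \emph{trivialization} is an isomorphism from $B\times O\times I$. By (H1) and \eqref{supports}, $[B,\HH_G(O)]$ is the set of isomorphism classes of families.

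Embed $\R\amalg\R$ in $\R$ as the two open half-lines, preserving orientation. By Lemma \ref{elementary}(a) this makes $\HH_G(O)$ a homotopy associative $H$-space, and morphisms of the form $f\times\id_\R$ induce $H$-maps. Concretely, to multiply two families we translate the nontrivial part of the second until it lies to the right of the nontrivial part of the first, and insert it there. The unit is the product family.

\begin{lem}\label{grouplike}
The $H$-spaces $\HH_G(O_{(H)})$ and $\HH_G(\Str(O))$ are grouplike.
\end{lem}

\begin{proof}
By Lemma \ref{elementary} it suffices to show that $\pi_0\HH(Z)$ is a group, where $Z=(Q_H/WH)\times\R$. Domains $K\subset Z$ have dimension at least $5$. By the classical $s$-cobordism theorem and the realization of torsions \cite[\S\S 10--11]{Mil66}, torsion is a bijection from $\pi_0\HH(K)$ to $\Wh(K)$, the sum of the Whitehead groups of the components of $K$. By the sum formula, torsion commutes with extension by the product and adds when cobordisms are placed side by side. In the colimit we get an isomorphism of monoids $\pi_0\HH(Z)\cong\Wh(Z)$.
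\end{proof}

\subsection{Cobordisms that are trivial on a stratum}

For the rest of this section, $H$ is maximal among the stabilizers that occur in $O$, and
\[ P=O_{(H)},\qquad Y=O\setminus P. \]
Then $P$ is a closed submanifold of $O$, namely the disjoint union of the fixed sets of the conjugates of $H$. If $E$ is a family on $O$, no subgroup larger than $H$ has fixed points in $E$. So $E_{(H)}=G\times_{NH}E^H$ is a closed submanifold of $E$, and it is a family on $P$.

\begin{lem}\label{generalposition}
Let $W_L$ be a cobordism on a domain $L\subset Y$, and write $W_A$ for its extension by the product to $A\supset L$. Suppose that the inclusions of the bottom and top of $W_O$ are $G$-homotopy equivalences. Then $W_{L'}$ is an $h$-cobordism for every sufficiently large domain $L'\subset Y$.
\end{lem}

\begin{proof}
Compact $G$-manifolds are finite $G$-CW complexes \cite{Ill}, so we may check the fixed sets of one subgroup $J$ at a time. If $J$ is conjugate to $H$, then $Y^J$ is empty. In this case $W_Y^J$ is a union of components of $W_O^J$ that miss the bottom, so it is empty too.

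Otherwise $P^J$ is a disjoint union of manifolds $O^{H'}$ with $H'$ properly containing $J$, so it has codimension at least $3$ in $O^J$. We treat the bottom; the argument for the top is the same. In the square of inclusions
\[ \begin{array}{ccc} Y^J&\longrightarrow&O^J\\ \downarrow&&\downarrow\\ W_Y^J&\longrightarrow&W_O^J\end{array} \]
the left-hand spaces are the complements of $P^J$ and $P^J\times I$. By general position the horizontal maps induce equivalences of fundamental groupoids. Hence so does the left-hand map, and every local system $\Lambda$ on $W_Y^J$ extends to $W_O^J$. Cover $W_O^J$ by $W_Y^J$ and $(O\setminus L)^J\times I$. The second of these open sets and their intersection are products, so the relative Mayer--Vietoris sequence gives
\[ H_*(W_Y^J,Y^J;\Lambda)\cong H_*(W_O^J,O^J;\Lambda)=0. \]
By Whitehead's theorem, $Y^J\to W_Y^J$ is a homotopy equivalence.

The space $W_Y^J$ deformation retracts onto $Y^J\cup W_L^J$, which therefore has a strong deformation retraction onto $Y^J$. The track of the compact set $W_L^J$ lies in $(L')^J\cup W_L^J$ for all large $L'$. So the homotopy restricts to a deformation retraction of $(L')^J\cup W_L^J$ onto $(L')^J$. Since $(L')^J\cup W_L^J$ is a deformation retract of $W_{L'}^J$, we are done.
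\end{proof}

The next lemma is the main geometric step. The boundary of $B$ may be empty.

\begin{lem}\label{spread}
Let $E\to B$ be a family on $O$, and let $\psi\colon B\times P\times I\to E_{(H)}$ be a trivialization. Suppose that near $\partial B$ the family $E$ is the extension of a family $E_0$ on $Y$, and that there $\psi$ is given by the product coordinates of this extension. Then $E$ is isomorphic to the extension of a family on $Y$ that agrees with $E_0$ over $\partial B$.
\end{lem}

\begin{proof}
We have product coordinates $c\colon\Omega\to E$ on an open set
\[ \Omega=\big(B\times O\times[0,\epsilon)\big)\ \cup\ \big(B\times(O\setminus K)\times I\big)\ \cup\ \big(A\times(O\setminus K_0)\times I\big), \]
where $A$ is an open neighborhood of $\partial B$, and $K\subset O$ and $K_0\subset Y$ are domains. After shrinking $\Omega$ we may assume that $c$ and $\psi$ agree where both are defined. Choose an invariant smooth function $\lambda\colon E\to I$ that is supported in $c(\Omega)$ and equals $1$ on $c(\Omega')$, where $\Omega'$ is a smaller set of the same form, given by data $\epsilon',K',A',K_0'$.

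Extend the vector field $\psi_*\partial_t$ from the closed submanifold $E_{(H)}$ to a vector field $\eta$ on $E$ tangent to the fibers of $E\to B$. Average it to make it invariant, and put
\[ \xi=\lambda\,c_*\partial_t+(1-\lambda)\,\eta. \]
This field is invariant and tangent to the fibers. It equals $c_*\partial_t$ on $c(\Omega')$ and $\psi_*\partial_t$ on $E_{(H)}$.

Let $\gamma_z$ be the flow line of $\xi$ that starts at a point $z$ of the bottom $B\times O$. Let $U$ be the set of $z$ for which $\gamma_z$ first returns to the boundary of its fiber at the top, transversely, at a time $T(z)$ with $|T(z)-1|<\frac12$. By the implicit function theorem, $U$ is open and $T$ is smooth on it. The set $U$ is invariant and contains
\[ B\times P,\qquad B\times(O\setminus K'),\qquad A'\times(O\setminus K_0'), \]
and $T=1$ on these three sets. Choose a smooth function $\beta\colon I\to I$ that vanishes near $0$ and has $\beta(1)=1$ and $0\le\beta'\le2$. Define
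\[ \phi\colon U\times I\to E,\qquad \phi(z,t)=\gamma_z\big(t+(T(z)-1)\beta(t)\big). \]
The time change is a diffeomorphism $I\to[0,T(z)]$, and distinct flow lines are disjoint. So $\phi$ is an equivariant open embedding over $B$. It agrees with $c$ near the bottom and over the last two of the three sets above.

The complement of $U$ is a compact subset of $B\times Y$. Choose a domain $L\subset Y$ whose interior contains $K_0'$ and the projection of this subset. Then
\[ E_L=E\setminus\phi\big(B\times(O\setminus L)\times I\big) \]
is a compact manifold with corners, and $\phi$ and $c$ give it product coordinates near its sides and bottom. By Ehresmann's theorem, with horizontal lifts chosen to be standard in these coordinates, $E_L\to B$ is a bundle of cobordisms on $L$. Its extension to $O$ is isomorphic to $E$ by means of $\phi$, and over $\partial B$ its extension to $Y$ is $E_0$. Finally apply Lemma \ref{generalposition} to one fiber over each component of $B$. After we enlarge $L$, all the fibers are $h$-cobordisms.
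\end{proof}

\subsection{The exact sequence}

For $k\ge0$ we have homomorphisms of monoids
\[ [S^k,\HH_G(Y)]\xrightarrow{\ i\ }[S^k,\HH_G(O)]\ \underset{s}{\overset{r}{\rightleftarrows}}\ [S^k,\HH_G(P)], \]
where $i$ and $s$ are induced by the inclusions of $Y$ and $P$, and $r(E)=E_{(H)}$. The right-hand monoid is a group by Lemma \ref{grouplike}.

\begin{prop}\label{exact}
We have $rs=\id$, the image of $i$ is $r^{-1}(1)$, and $i^{-1}(1)=\{1\}$.
\end{prop}

\begin{proof}
The inclusion $P\to O$ is the identity on $H$-fixed points. By (H3), the map $s$ does not change the $H$-fixed points of a family, and neither does $r$. A family on $P$ is determined by its $H$-fixed points, so $rs=\id$.

Extension by the product is trivial over $P$, so $ri$ is trivial. The converse inclusion $r^{-1}(1)\subset\operatorname{im}i$ is Lemma \ref{spread} with $B=S^k$.

Now let $E_0$ be a family on $Y$ over $S^k$ with $i(E_0)=1$. Then there is a family $E$ on $O$ over $D^{k+1}$ that, near the boundary, is the radial pullback of the extension of $E_0$. The family $E_{(H)}$ has a given product structure near the boundary. Capping it off with the product family over a second disc $D_-$ gives a class
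\[ \alpha\in[S^{k+1},\HH_G(P)]. \]

We first arrange that $\alpha=1$. Represent $s(\alpha^{-1})$ by a family $E'$ on $O$ over $S^{k+1}=D^{k+1}\cup D_-$. Its fibers are trivial because those of $\alpha$ are, so we may take it to be the product family near $D_-$. Insert $E'|_{D^{k+1}}$ to the right of the nontrivial part of $E$. This leaves $E$ unchanged near the boundary and replaces $\alpha$ by $\alpha\cdot rs(\alpha^{-1})=1$.

The capped-off family now has a trivialization. Near $D_-$ it differs from the given product structure by a family of automorphisms of $P\times I$ parametrized by a disc. Such a family extends over the sphere, so we can correct the trivialization to agree with the given one near $D_-$. Lemma \ref{spread} now applies with $B=D^{k+1}$, and shows that $E_0$ extends over the disc as a family on $Y$.

Thus $E_0$ is isomorphic to a constant family, whose fiber $W$ becomes trivial on $O$. Apply the same conclusion to the family over $S^0$ with fibers $W$ and $Y\times I$. It shows that $W$ is trivial, and hence so is $E_0$.
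\end{proof}

\section{The splitting theorem}\label{sec:splitting}

\subsection{Unstable splitting}

\begin{thm}\label{unstable}
If $O$ is admissible, then $\sigma_O\colon\prod_{(H)\le G}\HH(O_H/WH)\to\HH_G(O)$ is an equivalence.
\end{thm}

\begin{proof}
We use induction on the number of conjugacy classes of stabilizers in $O$, starting with the empty manifold. Let $P$ and $Y$ be as in Section \ref{sec:stratum}. The manifold $Y$ is admissible and has fewer such classes. In the factorization
\[ \Str(O)=\Str(Y)\amalg P\longrightarrow Y\amalg P\longrightarrow O, \]
the first map therefore induces an equivalence on $\HH_G$. The inductive hypothesis and Lemma \ref{grouplike} also show that $\HH_G(Y)$ is grouplike.

The second map induces an $H$-map $\mu$. On homotopy classes, $\mu$ is a homomorphism that restricts to $i$ and $s$ on the two factors, so it is given by
\[ [S^k,\HH_G(Y)]\times[S^k,\HH_G(P)]\longrightarrow[S^k,\HH_G(O)],\qquad (a,b)\longmapsto i(a)\,s(b). \]
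We apply Proposition \ref{exact}. For any $x$ in the target, $x\cdot s(r(x)^{-1})$ lies in $r^{-1}(1)$ and so equals $i(a)$ for some $a$. Then $x=i(a)\,s(r(x))$, which proves surjectivity. If $i(a)\,s(b)=1$, then applying $r$ gives $b=1$, and hence $a=1$. Since the source is a group, this proves injectivity.

The case $k=0$ shows that $\mu$ is bijective on $\pi_0$, so its target is also grouplike. For a grouplike $H$-space $X$ and $k\ge1$, the group $\pi_k(X,1)$ is the kernel of evaluation $[S^k,X]\to\pi_0X$. Thus $\mu$ is an equivalence on the identity components, and by translation on all components.
\end{proof}

\subsection{Stable splitting}\label{sec:stable}

\begin{proof}[Proof of Theorem \ref{main}]
Identify $\mc U$ with $\rho^\infty\oplus\R^\infty$, so that the representations $\rho^n\oplus\R^m$ are cofinal. Since $\dim(\rho^n)^H=n\,[G:H]$, the manifold $\interior M\times\rho^n\times\R^m$ is admissible for $n\ge5$ and $m\ge1$. It is equivalent in $\mc O_G$ to $M\times\rho^n\times\R^m$, so the splitting map of the latter is an equivalence as well.

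Put $Z_{H,n}=(M\times\rho^n)_H/WH$. We obtain equivalences, natural in $M$,
\begin{align*}
\HH_G^{\mc U}(M)&\simeq\colim_{n,m}\HH_G(M\times\rho^n\times\R^m)\\
&\simeq\prod_{(H)\le G}\colim_{n,m}\HH(Z_{H,n}\times\R^m)\\
&\simeq\prod_{(H)\le G}\tH^\infty\big(\colim_n Z_{H,n}\big).
\end{align*}
The first comes from the inclusions $D(V)\subset V$. The second is the splitting map, together with the fact that filtered colimits commute with finite products. The third follows from \eqref{nonequivariant} and (H4).

The group $WH$ acts freely on $(M\times\rho^n)_H$, so there are natural maps
\[ Z_{H,n}\xleftarrow{\ \simeq\ }\big((M\times\rho^n)_H\big)_{hWH}\longrightarrow M^H_{hWH}. \]
The complement of $(M\times\rho^n)_H$ in $M^H\times(\rho^n)^H$ is the union of the fixed sets of the larger subgroups. These are finitely many closed submanifolds of codimension at least $n$. By general position in the interior, the right-hand map is $(n-1)$-connected. Hence $\colim_n Z_{H,n}\simeq M^H_{hWH}$, naturally in $M$.
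\end{proof}

\subsection{Naturality for $G$-spaces}\label{sec:natural}

Let $\mc S_G$ be the $\infty$-category of $G$-CW complexes, and let $u\colon\mc M_G\to\mc S_G$ be the forgetful functor. The last lemma rests on the familiar fact that maps are stably the same as embeddings; compare \cite[\S 7]{GIMM1}.

\begin{lem}\label{dense}
If a functor $F$ from $\mc S_G$ to spaces preserves filtered colimits, then the counit $u_!(F\circ u)\to F$ is an equivalence.
\end{lem}

\begin{proof}
Let $K$ and $N$ be compact $G$-manifolds. We model $\Map_G(K,N)$ by the simplicial set of smooth equivariant maps $\Delta^p\times K\to N$. This is justified by pushing $N$ into its interior and using equivariant smooth approximation (see \cite{Was}, and \cite[\S 2]{GIMM1} for corners). Consider the projections
\[ p_n\colon\mc M_G(K,N\times D(\rho^n))\to\Map_G(K,N). \]
Fix an equivariant embedding $j\colon K\to D(\rho^d)$. Then $q_n(f)=(f,0,j)$ is a section of $p_{n+d}$. For an embedding $(f,g)\colon K\to N\times D(\rho^n)$, all the maps $(f,(1-t)g,tj)$ with $t\in I$ are embeddings. They give a homotopy over $\Map_G(K,N)$ from the inclusion of stage $n$ in stage $n+d$ to $q_np_n$. So the homotopy fibers of $p_{n+d}$ are nonempty, and those of $p_n$ map to them null-homotopically. It follows that $\colim_n p_n$ is an equivalence. By \eqref{kan}, the counit at $N$ is the equivalence
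\[ \colim_n F(N\times D(\rho^n))\longrightarrow F(N). \]

A finite $G$-CW complex is equivalent to a finite simplicial $G$-complex. This embeds in a permutation representation as an equivariant neighborhood retract, so it is a retract of a domain. Hence the counit is an equivalence on finite complexes.

Finally, $\Map_G(K,-)$ preserves filtered colimits for every compact $K$, and therefore so does $u_!(F\circ u)$. Every $G$-CW complex is a filtered colimit of finite ones, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainspaces}]
Fixed points, homotopy orbits and finite products preserve filtered colimits. By (H4), so do both sides of the asserted equivalence. By Lemma \ref{dense}, each side is the left Kan extension of its restriction to $\mc M_G$, and these restrictions are naturally equivalent by Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{GIMM26}

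\bibitem[AK88]{AK} S.~Araki and K.~Kawakubo, \emph{Equivariant $s$-cobordism theorems}, J. Math. Soc. Japan \textbf{40} (1988), 349--367.

\bibitem[BQ75]{BQ} W.~Browder and F.~Quinn, \emph{A surgery theory for $G$-manifolds and stratified sets}, Manifolds (Tokyo, 1973), Univ. Tokyo Press, 1975, 27--36.

\bibitem[tD75]{tD} T.~tom Dieck, \emph{Orbittypen und \"aquivariante Homologie II}, Arch. Math. \textbf{26} (1975), 650--662.

\bibitem[GIMM23]{GIMM1} T.~Goodwillie, K.~Igusa, C.~Malkiewich and M.~Merling, \emph{On the functoriality of the space of equivariant smooth $h$-cobordisms}, arXiv:2303.14892. Results are numbered as they are cited in \cite{GIMM2}.

\bibitem[GIMM26]{GIMM2} T.~Goodwillie, K.~Igusa, C.~Malkiewich and M.~Merling, \emph{The splitting of the stable space of equivariant $h$-cobordisms}, arXiv:2611.09557.

\bibitem[Hat78]{Hat} A.~Hatcher, \emph{Concordance spaces, higher simple-homotopy theory, and applications}, Proc. Sympos. Pure Math. \textbf{32}, Part 1, Amer. Math. Soc., 1978, 3--21.

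\bibitem[Ill78]{Ill} S.~Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. \textbf{233} (1978), 199--220.

\bibitem[L\"uc89]{Luck} W.~L\"uck, \emph{Transformation groups and algebraic $K$-theory}, Lecture Notes in Math. 1408, Springer, 1989.

\bibitem[Lur09]{Lurie} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem[MM20]{MM} C.~Malkiewich and M.~Merling, \emph{The equivariant parametrized $h$-cobordism theorem, the non-manifold part}, arXiv:2001.05563.

\bibitem[Mil65]{Mil65} J.~Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton Univ. Press, 1965.

\bibitem[Mil66]{Mil66} J.~Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. \textbf{72} (1966), 358--426.

\bibitem[Rot78]{Rot} M.~Rothenberg, \emph{Torsion invariants and finite transformation groups}, Proc. Sympos. Pure Math. \textbf{32}, Part 1, Amer. Math. Soc., 1978, 267--311.

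\bibitem[WJR13]{WJR} F.~Waldhausen, B.~Jahren and J.~Rognes, \emph{Spaces of PL manifolds and categories of simple maps}, Ann. of Math. Stud. 186, Princeton Univ. Press, 2013.

\bibitem[Was69]{Was} A.~Wasserman, \emph{Equivariant differential topology}, Topology \textbf{8} (1969), 127--150.

\end{thebibliography}

\end{document}
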